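\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Cycles and Criticality of Hyperbolic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much hidden hyperbolic geometry is retained by the topology of a sparse scale-free network. At every temperature $T$, the probability of a network of $N$ nodes, integrated over all hidden coordinates, is fixed up to a factor $e^{O(N\ln\ln N)}$ by its number of links and the lengths of the links outside its minimum spanning forest. This law gives the entropy of the ensemble and an order parameter, which we compute exactly across the critical window $T-1\sim1/\ln N$. Clustering vanishes in this window, yet above the percolation threshold a finite fraction of the geometric information survives. Hidden neighborhoods of $N^s$ nodes can be partially recovered there if $s$ exceeds an explicit threshold, and cannot if $s$ is below it. The threshold depends on temperature and curvature, and is zero exactly when the degree exponent is at most $3$.
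\end{abstract}

\maketitle

Real networks tend to have broad degree distributions and many triangles. Krioukov, Papadopoulos, Vahdat, and Bogu\~n\'a~\cite{KPVB} traced both features to a hidden hyperbolic space in which links behave as fermions. Curvature sets the degree exponent, temperature sets the clustering, and the cold metric structure is lost in a phase transition at $T=1$. Their formulas cover $T<1$ and $T>1$. Here we solve the transition itself. We compute the probability of a network with its coordinates integrated out, and prove that the metric structure disappears one length scale at a time, starting from the shortest.

The degree laws and the clustering transition are by now well established~\cite{KPKVB,GPP,Fou,CF,Budel}. The closest work to ours is that of van der Kolk, Serrano, and Bogu\~n\'a~\cite{KSB}. They found that the entropy per link diverges at $T=1$, identified $(T-1)\ln N$ as the scaling variable, and pictured the transition as a change from short to long cycles. Their entropy is taken at \emph{known} coordinates, as is the entropy of lattice small worlds found by Aldous and Ross~\cite{AR}. For hidden coordinates, Baker and Dettmann~\cite{BD} proved that the two entropies agree to leading order in Euclidean soft geometric graphs above the connectivity threshold. Their bound on the difference is of order $N\ln N$ or more, which in a sparse network is the size of the whole entropy. There are also entropy bounds for sharp connection rules~\cite{VCB}, incompressibility bounds for several other models~\cite{web}, and an $O(N)$-bit encoding of unlabeled cold networks~\cite{BKL}. To our knowledge, neither the entropy of the critical network nor the resolution at which its geometry can be recovered was known.

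To see where geometric information resides, consider a link that joins two otherwise separate pieces of a network. It is poor evidence for geometry, since the pieces can be moved until the link is short. A link that closes a cycle is different, because the other links already constrain its ends. If it is short nonetheless, a random graph would need a coincidence to explain it. We will show that these coincidences make up the whole likelihood ratio, to leading order.

Let us recall the $\mathbb{H}^2$ model~\cite{KPVB}. Its $N$ nodes lie independently in a disc of radius $R$ and curvature $-\zeta^2$. Angles are uniform, and the radial density is $\sinh(r/2)/[2\cosh(R/2)-2]$, which corresponds to the choice $\alpha=1/2$ in~\cite{KPVB}. Given the coordinates $X$, pairs at exact hyperbolic distance $x$ are linked independently with probability
\begin{equation}
p=\frac{1}{1+\chi^\beta},\qquad \chi=e^{\zeta(x-R)/2},\qquad \beta=\frac1T .
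\end{equation}
To treat all temperatures at once, we put $L=e^{\zeta R/2}$ and fix the chemical potential $R$ by
\begin{equation}\label{eq:R}
\frac{N g(L)}{L}=\nu,\qquad g(y)=\int_0^y\frac{dt}{1+t^\beta},
\end{equation}
where the constant $\nu>0$ controls the average degree. For $N>2\nu$ this determines $L$, and both $L$ and $L^\beta$ are at least $N/(2\nu)$. It reproduces the scalings $N\propto L$ for $T<1$ and $N\propto L^\beta$ for $T>1$. We assume that the degree exponent $\gamma=1+\max(1,T)/\zeta$ is bounded away from $2$.

Give each node the weight $w=e^{\zeta(R-r)/2}$, so that $\Pr(w>t)\le t^{-1/\zeta}$. As $R\to\infty$ the density of $w$ converges to $w^{-1-1/\zeta}/\zeta$ on $[1,\infty)$, and is dominated by a multiple of it. For a pair of nodes let $u=\Delta\theta/\pi$, which is uniform on $[0,1]$, and $\sigma=\sin(\pi u/2)\ge u$. The law of cosines, $\cosh\zeta x=\sigma^2\cosh\zeta(r+r')+(1-\sigma^2)\cosh\zeta(r-r')$, gives
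\begin{equation}\label{eq:chi}
\chi\ge\frac{Lu}{2ww'},\qquad \chi=\frac{L\sigma}{ww'}+O(1/L).
\end{equation}
The first relation always holds, and the second holds uniformly for bounded weights. The first one and Eq.~(\ref{eq:R}) imply
\begin{equation}\label{eq:lam}
\lambda\equiv N\int_0^1p\,du\le2\nu\,(ww')^{\min(1,\beta)}.
\end{equation}
Hence $\av{\lambda^{1+\eta}}$ is bounded for some $\eta\in(0,1]$. A degree is binomial given the node's coordinates, so its moment of order $1+\eta$ is bounded too. In particular, a set of $o(N)$ nodes touches $o(N)$ links on average.

Let the network $G$ have $M$ links, $C$ components, and thus $B=M-N+C$ independent cycles. For any link lengths $d_e\in[1,N]$, let $F$ be a minimum spanning forest, and let $B_d(t)$ be the number of independent cycles formed by links with $d_e\le t$. By Kruskal's construction, $B_d(t)$ counts the links outside $F$ with $d_e\le t$. We define
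\begin{equation}\label{eq:J}
J(G,d)=\sum_{e\notin F}\ln\frac{N}{d_e}=\int_1^N B_d(t)\,\frac{dt}{t}.
\end{equation}
No other spanning forest gives a smaller sum. The \emph{hidden lengths} are $\ell_e=\max(1,Nu_e)$. Any ordering of the nodes also defines lengths, namely the differences between the ranks of the ends of each link. Let $J(G)$ be the maximum of $J(G,d)$ over all orderings. It depends on the unlabeled topology alone.

We write $U\lesssim V$ if $\av{\max(U-V,0)}=O(N\ln\ln N)$, and $U\simeq V$ if this holds in both directions. Let $P(G)$ be the probability of the labeled network, integrated over $X$, and $P_{\rm u}(G)$ that of its isomorphism class. Our first result is that, \emph{uniformly in temperature,}
\begin{gather}
\ln P(G)+M\ln N\simeq J(G)\simeq J(G,\ell),\label{eq:main}\\
-\ln P_{\rm u}(G)\simeq B\ln N-J(G).\label{eq:unl}
\end{gather}
A classical random graph of constant average degree gives $G$ the log-probability $-M\ln N+O(N+M)$, so $J$ is the log-likelihood ratio between the two ensembles. The proof uses only that the angles are uniform, that $p$ does not increase with $u$, and that $\av{\lambda^{1+\eta}}$ is bounded. It therefore covers any such connection function, including those of the $\mathbb{S}^1$ model~\cite{SKB}.

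The proof compares descriptions, in the standard manner of source coding~\cite{CT}. A description is a sequence of choices, each with probabilities determined by the earlier choices. Its cost is $-\ln Q$, where $Q$ is the product of these probabilities. If $P$ is the true law of the object described, then $\av{Q/P}\le1$, and so the cost is $\gtrsim-\ln P$. The same holds conditionally on $X$. We omit costs of order $(N+M)\ln\ln N$, which are $\lesssim0$. They include assigning each link to one of its ends, marking a subset of links, and giving each node or link a label with $O(\ln N)$ values.

Suppose first that $X$ is known. Monotonicity gives $Nu\,p\le\lambda$, hence $p\le(1+\lambda)/\ell$. Since $\sum_e\ln(1+\lambda_e)$ has mean at most $N\av{\lambda\ln(1+\lambda)}=O(N)$,
\begin{equation}\label{eq:cond}
-\ln P(G|X)\ge\sum_e\ln\frac1{p_e}\gtrsim\sum_e\ln\ell_e .
\end{equation}
Let $d^0_e$ be the lengths in the true angular ordering. Given a link and its $u$, its shorter arc contains the angle $0$ with probability $u/2$, and contains at most $Nu/2$ other nodes on average. Thus $d_e^0$ has conditional mean at most $1+Nu\le2\ell_e$, and
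\begin{equation}\label{eq:rank}
\sum_e\max\left(0,\ln\frac{d^0_e}{\ell_e}\right)\lesssim0 .
\end{equation}
As in ordering-based graph compression~\cite{KDD,BKL}, we can name one end of a link by its rank offset $n$ from the other end, with probability $\propto1/|n|$. Given $X$, any set of links can then be described at a cost $\lesssim\sum\ln\ell_e$, and Eq.~(\ref{eq:cond}) is tight.

Now let $X$ be hidden. Take an ordering that attains $J(G)$, with lengths $d_e$ and minimum spanning forest $F$. Give link $e$ the level $\lceil\log_2d_e\rceil$, and let $G_m$ consist of the links of level at most $m$. Then $F\cap G_m$ and $G_m$ have the same components. Call a component large if it has at least $h=\lceil\ln N\rceil$ nodes. Cut the ranks into nested $m$-blocks of size $2^m$, so that each link of $G_m$ joins equal or adjacent $m$-blocks. We describe $G$ in three steps.

(i) Root the trees of $F$, and name the parent of every non-root node and the level of its link. This costs $(N-C)\ln N$ and reveals the components of every $G_m$.

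(ii) For $m=0,1,\dots$, reveal the $m$-blocks of all nodes in large components of $G_m$. Nodes that were in a large component of $G_{m-1}$ cost nothing, because blocks are nested. Starting from them and moving along $F\cap G_m$, each new node costs $\ln3$. A large component with only new nodes needs one block named outright, at cost at most $\ln N$. Such components are disjoint over all $m$, so there are at most $N/h$ of them. The whole step costs $O(N)$.

(iii) For each link $e=(i,j)\notin F$, state its level $m$. Its ends lie in one component of $G_m$. If that component is not large, $j$ is one of fewer than $h$ known nodes. If it is large, $j$ is one of at most $3\cdot2^m\le6d_e$ nodes whose revealed $m$-block equals or adjoins that of $i$. Either way, the cost is at most $\ln d_e+O(\ln\ln N)$.

Adding up,
\begin{equation}\label{eq:up}
\begin{split}
-\ln P(G)&\lesssim(N-C)\ln N+\sum_{e\notin F}\ln d_e\\
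&=M\ln N-J(G).
\end{split}
\end{equation}

For the opposite bound we describe the coordinates from the network. Divide the circle into $N$ equal slots, and let $Y$ list the slots of the nodes. It is uniform on $N^N$ values. Take any description of $Y$ given $G$, with cost $\Gamma=-\ln Q(Y|G)$. The ratio $N^NQ(Y|G)P(G)/P(G|X)$ has mean at most $\sum_GP(G)\sum_YQ(Y|G)\le1$. Its logarithm is thus $\lesssim0$, and Eq.~(\ref{eq:cond}) gives
\begin{equation}\label{eq:low}
-\ln P(G)\gtrsim\sum_e\ln\ell_e+N\ln N-\Gamma .
\end{equation}
Let $F$ now be a minimum spanning forest for the hidden lengths. Mark its links, and name the slot of one root in each tree. Give every other slot by its offset $n$ from the parent's slot, with probability $\propto1/(1+|n|)$. Since $1+|n|\le3\ell_e$, the cost is $\lesssim\Gamma_0$, where
\begin{equation}
\Gamma_0=C\ln N+\sum_{e\in F}\ln\ell_e .
\end{equation}
Equation~(\ref{eq:low}) becomes $-\ln P(G)\gtrsim M\ln N-J(G,\ell)$. With Eq.~(\ref{eq:up}) this yields $J(G)\lesssim J(G,\ell)$. Conversely, $J(G,\ell)\lesssim J(G,d^0)\le J(G)$ by Eq.~(\ref{eq:rank}) and the minimality of the sum in Eq.~(\ref{eq:J}). This proves Eq.~(\ref{eq:main}). Substituting it back into Eq.~(\ref{eq:low}) shows that every description of $Y$ given $G$ obeys
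\begin{equation}\label{eq:opt}
\Gamma\gtrsim\Gamma_0 .
\end{equation}

For Eq.~(\ref{eq:unl}), step (i) needs only the shape of a rooted forest, one of at most $4^N$, which saves $(N-C)\ln N$. In the other direction, $P_{\rm u}(G)$ equals $P(G)$ times the number of labeled copies of $G$. A copy is specified by the labels of the nodes in large components, a labeled spanning forest of the other components, and their remaining links, at cost $\ln h$ each. There are at most $N/h$ large components, so the total is $\lesssim(N-C)\ln N$. Equation~(\ref{eq:unl}) follows.

The quantity $J$ is also self-averaging. Reveal the nodes one by one, each with the randomness that decides its links to earlier nodes. Resampling one step changes $J(G,\ell)$ by at most $(k+k')\ln N$, where $k$ and $k'$ are the node's old and new degrees. Martingale increments $\Delta_i$ satisfy $\av{|\sum_i\Delta_i|^{1+\eta}}\le2\sum_i\av{|\Delta_i|^{1+\eta}}$~\cite{vBE}. The mean absolute fluctuation of $J(G,\ell)$ is therefore $O(N^{1/(1+\eta)}\ln N)$, and $J(G)\simeq\av{J(G,\ell)}$.

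We next evaluate $J$ in each phase. For fixed $T<1$, the first relation in Eq.~(\ref{eq:chi}) and $N/L\le2\nu$ bound $N\int p\ln\ell\,du$ by a multiple of $ww'(1+\ln ww')$, which has a finite mean. Thus $\sum_e\ln\ell_e\lesssim0$. For fixed $T>1$, we use $p\le(2ww'/Lu)^\beta$ and $N/L^\beta\le2\nu$ to bound $N\int p\ln(N/\ell)\,du$ by a multiple of $(ww')^\beta$. Thus $\sum_e\ln(N/\ell_e)\lesssim0$. Therefore
\begin{equation}\label{eq:phases}
J(G)\simeq
\begin{cases}
B\ln N&\text{if $T<1$,}\\
0&\text{if $T>1$.}
\end{cases}
\end{equation}
In the cold phase each independent cycle contributes the maximum possible amount, $\ln N$. In the hot phase the total is at most of order $N\ln\ln N$. This still leaves room for the coarse recovery of angles observed numerically in~\cite{weak}.

The transition takes place in the window $(T-1)\ln N\to\tau$, with $\tau$ finite and $\zeta<1$ fixed. Here $g(y)=\int_1^yt^{-\beta}dt+O(1)$ for $y\ge1$, and Eq.~(\ref{eq:R}) gives $\ln L\sim\ln N$. For $y=N^{s+o(1)}$ with $s>0$, it follows that $g(y)\sim\ln N\,(e^{\tau s}-1)/\tau$. Here and below, expressions at $\tau=0$ are understood as limits. The chemical potential is then given by
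\begin{equation}\label{eq:mu}
N\sim\frac{\nu\,\tau}{(e^\tau-1)\ln N}\;e^{\zeta R/2}.
\end{equation}
Let $G^{(s)}$ consist of the links with $\ell_e\le N^s$, and let $\lambda_s$ be the part of the integral $\lambda$ with $u\le N^{s-1}$. For $0<s<1$ we have $\sigma\sim\pi u/2$ on this range. Equation~(\ref{eq:chi}) then gives $\lambda_s\sim(2ww'N/\pi L)\,g(\pi LN^{s-1}/2ww')$. That is, uniformly for bounded weights,
\begin{equation}\label{eq:q}
\lambda_s\to q_\tau(s)\,\frac{\kappa\kappa'}{\bar k},\qquad q_\tau(s)=\frac{e^{\tau s}-1}{e^\tau-1},
\end{equation}
where $\bar k=2\nu/[\pi(1-\zeta)^2]$ and $\kappa=\bar k(1-\zeta)w$. The range $u>N^{s-1}$ contributes at most $2\nu ww'[1-q_\tau(s)+o(1)]$, so Eq.~(\ref{eq:q}) extends to $s=1$. By Eq.~(\ref{eq:lam}) we may average this limit over the weights. Degrees are thus asymptotically Poisson with mean $\kappa$, the average degree is $\bar k$, and $\gamma=1+1/\zeta$ throughout the window. A fraction $q_\tau(s)$ of the links has length at most $N^s$. Equations~(\ref{eq:chi}) and (\ref{eq:mu}) also give
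\begin{equation}\label{eq:sq}
N\int_0^1p^2\,du=O(ww'/\ln N).
\end{equation}

To count the cycles of $G^{(s)}$ we count its components. Put $q=q_\tau(s)$, and fix $n$ nodes with weights at most $W$. Integrating over the angles leaf by leaf, a given tree on these nodes is present with probability $\prod(\lambda_s/N)$, the product running over its links. If one more link is required, the probability is $O(N^{1-n}/\ln N)$. Indeed, the integral around the resulting cycle is a convolution. It is bounded by the $L^2$ norms of two of its factors times the $L^1$ norms of the others, and Eq.~(\ref{eq:sq}) applies. An outside node links to at least one of the $n$ nodes with probability $[q\sum_i\kappa_i+o(1)]/N$, whatever their angles. The correction for double counting is again negligible, by the Cauchy--Schwarz inequality and Eq.~(\ref{eq:sq}). Finally, at most $NW^{-1/\zeta}$ components on average contain a weight above $W$. Letting $N\to\infty$ and then $W\to\infty$, the mean number of components of size $n$, divided by $N$, tends to
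\begin{equation}
c_n(q)=\frac1{n!}\sum_{\mathcal T}\Big\langle\prod_{(i,j)\in\mathcal T}\frac{q\kappa_i\kappa_j}{\bar k}\prod_{i=1}^ne^{-q\kappa_i}\Big\rangle .
\end{equation}
The sum runs over labeled trees, and the $\kappa_i$ are independent with the limiting power-law distribution. Fewer than $N/n$ components have more than $n$ nodes, so the density of all components tends to $\sum_nc_n$.

These are the familiar tree counts of inhomogeneous random graphs~\cite{BJR}. The number $nc_n$ is the probability of total size $n$ in a branching process in which a node of type $\kappa$ has a Poisson number of children of mean $q\kappa$, with size-biased types. A child has infinitely many descendants with probability $z$, the largest root of $\bar kz=\av{\kappa(1-e^{-q\kappa z})}$. A root of type $\kappa$ has a finite tree with probability $e^{-q\kappa z}$, and its mean degree is then $q\kappa(1-z)$. Every finite tree has one more node than it has links, so
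\[
\sum_nc_n=\av{e^{-q\kappa z}}-\tfrac12q\bar k(1-z)^2 .
\]
Adding the link density $q\bar k/2$ and subtracting $1$, we obtain $\av{B(G^{(s)})}/N\to b(q)$, where
\begin{equation}\label{eq:b}
b(q)=\max_{0\le z\le1}\left[\av{e^{-q\kappa z}}-1+q\bar kz\left(1-\frac z2\right)\right].
\end{equation}
We can write a maximum because the $z$-derivative of the bracket, $q[\av{\kappa(1-e^{-q\kappa z})}-\bar kz]$, is positive between $0$ and the largest root, and negative beyond it. The function $b$ is continuous and convex. It vanishes up to the percolation threshold
\begin{equation}\label{eq:qc}
q_c=\frac{\bar k}{\av{\kappa^2}}=
\begin{cases}
\dfrac{1-2\zeta}{(1-\zeta)^2\,\bar k}&\text{if $\zeta<1/2$,}\\[2mm]
0&\text{otherwise,}
\end{cases}
\end{equation}
and increases strictly above it.

By Eq.~(\ref{eq:J}), $J(G,\ell)=\ln N\int_0^1B(G^{(s)})\,ds$. Dominated convergence and self-averaging now give our second result: \emph{in the critical window,}
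\begin{equation}\label{eq:omega}
\frac{J(G)}{N\ln N}\to\omega(\tau)=\int_0^1b\!\left(\frac{e^{\tau s}-1}{e^\tau-1}\right)ds
\end{equation}
\emph{in mean, and the labeled and unlabeled entropies are}
\begin{equation}\label{eq:S}
\frac{S}{N\ln N}\to\frac{\bar k}{2}-\omega(\tau),\qquad
\frac{S_{\rm u}}{N\ln N}\to b(1)-\omega(\tau).
\end{equation}
If $q_c<1$, then $\omega$ decreases strictly from $b(1)$ at $\tau=-\infty$ to $0$ at $\tau=\infty$, joining the two cases of Eq.~(\ref{eq:phases}). The ratio $J(G)/(B\ln N)$ is thus an order parameter that is defined by the topology alone. It stays positive throughout the window, where clustering is zero~\cite{KSB}.

At $T=1$ we have $\omega(0)=\int_0^1b(q)\,dq$. Since $q\bar k/2-1\le b(q)\le q\bar k/2$, the order parameter there approaches $1/2$ for large $\bar k$. The entropy at known coordinates is asymptotically $(\bar k/4)N\ln N$ by Eqs.~(\ref{eq:cond}) and (\ref{eq:q}), the same value as in~\cite{AR}. The entropy of the network is larger by $[\bar k/4-\omega(0)]N\ln N$, which is of the same order. The equivalence of the two entropies~\cite{BD} therefore does not extend to this sparse ensemble.

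To see what the surviving information is good for, suppose we want to find similar nodes from the topology. Fix $0<s<1$ and $0<\delta<\frac12\min(s,1-s)$. A \emph{grouping} is a partition of the nodes into groups of size at most $N^s$, computed from $G$ alone. Divide the hidden circle into $\lceil N^{1-s-\delta}\rceil$ equal sectors, each holding about $N^{s+\delta}$ nodes. A \emph{cell} is the intersection of a group and a sector. We call a node \emph{located} if its cell has at least $N^{s-\delta}$ nodes. Its group then contains that many of its true angular neighbors. Define
\begin{equation}\label{eq:star}
s_*=\frac1\tau\ln\left[1+(e^\tau-1)\min(q_c,1)\right],
\end{equation}
so that $q_\tau(s_*)=\min(q_c,1)$. Our third result is that $s_*$ is a sharp resolution limit in the window. \emph{If $s>s_*$, then for every such $\delta$ the grouping with the most independent cycles inside its groups locates a mean fraction of nodes that is bounded away from zero. If $s<s_*$ and $3\delta<s_*-s$, then every grouping locates only $o(N)$ nodes on average.}

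We first show that small sets cannot gain cycles from long links. Take any partition into parts of size at most $N^a$, possibly depending on both $G$ and $X$, and let $H$ consist of the links inside the parts. Then for every $\epsilon>0$,
\begin{equation}\label{eq:small}
\av{B(H)-B(H\cap G^{(a+\epsilon)})}=o(N).
\end{equation}
To prove this, let $F'$ be a minimum spanning forest of $H$ for the hidden lengths. The difference in Eq.~(\ref{eq:small}) is the number $D$ of links of $H\setminus F'$ longer than $N^{a+\epsilon}$. Given $X$, describe all other links of $G$ by rank offsets, and mark those in $F'$. Then name the second end of each of the $D$ links within the $F'$-tree of its first end, at cost at most $a\ln N$. The total is $\lesssim\sum_e\ln\ell_e-\epsilon D\ln N$. By Eq.~(\ref{eq:cond}), $\epsilon D\ln N\lesssim0$, as required.

Let $s>s_*$, and let $H$ consist of the links inside the groups of the optimal grouping. One competing partition cuts the true ordering into runs of $\lfloor N^s\rfloor$ nodes, with a random offset. It cuts a link with probability at most $d^0_e/\lfloor N^s\rfloor$, and so cuts $o(N)$ links of $G^{(s-\epsilon)}$ on average. Deleting a link removes at most one independent cycle. Letting $\epsilon\to0$, we get
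\[
\av{B(H)}\ge Nb(q_\tau(s))-o(N).
\]
By Eq.~(\ref{eq:small}) the same bound holds for $H\cap G^{(s+\delta/2)}$. Sector boundaries cut each link of $G^{(s+\delta/2)}$ with probability at most $N^{-\delta/2}$, so the bound also holds for the links inside cells. Now apply Eq.~(\ref{eq:small}) to the cells of unlocated nodes, with $a=s-\delta$ and $\epsilon=\delta/2$. These cells contain at most $Nb(q_\tau(s-\delta/2))+o(N)$ cycles on average. The cells of located nodes therefore contain on average at least
\[
N\left[b(q_\tau(s))-b(q_\tau(s-\delta/2))\right]-o(N)
\]
cycles, and at least as many links. The bracket is positive because $q_\tau(s)>q_c$. Since $o(N)$ nodes cannot touch this many links, the first claim follows.

Now let $s+3\delta<s_*$, and take any grouping. We use it to describe $Y$ more cheaply. There are at most $N^{1-s+\delta}$ cells of located nodes, so listing their sectors group by group costs $O(N)$. Each group has at most $N^\delta$ such cells, and each sector meets at most $N^{s+\delta}+2$ slots. The slot of a located node then costs only $(s+2\delta)\ln N+O(1)$.

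Add an auxiliary node, joined to each located node by a link of cost $(s+2\delta)\ln N$ and to each other node by a link of cost $\ln N$. Give each link of $G$ the cost $\ln\ell_e$. Every spanning tree of the enlarged graph yields a description of $Y$ with the cost of that tree. The minimum cost is the integral, over a threshold $t\ge0$, of the number of components formed by links of cost at most $t$, minus one~\cite{Frieze}. If no node were located, it would equal $\Gamma_0$. Let $C_{\rm loc}$ count the components of $G^{(s+3\delta)}$ that contain a located node. For $s+2\delta\le t/\ln N\le s+3\delta$, the cheap links lower the integrand by at least $C_{\rm loc}$. Hence $\Gamma\lesssim\Gamma_0-\delta C_{\rm loc}\ln N$, and Eq.~(\ref{eq:opt}) forces $\av{C_{\rm loc}}=o(N)$. The number of located nodes is at most $nC_{\rm loc}$ plus the number of nodes in components of $G^{(s+3\delta)}$ larger than $n$. Since $q_\tau(s+3\delta)<q_c$, the branching process dies out and $\sum_nnc_n=1$. Letting $N\to\infty$ and then $n\to\infty$ proves the second claim.

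Curvature and temperature thus enter the resolution limit together. At $T=1$,
\begin{equation}
s_*=
\begin{cases}
0&\text{if $2<\gamma\le3$,}\\[1mm]
\min\left\{1,\dfrac{(\gamma-1)(\gamma-3)}{(\gamma-2)^2\,\bar k}\right\}&\text{if $\gamma>3$.}
\end{cases}
\end{equation}
For curvature at most $-1/4$, geometry remains visible at every polynomial scale throughout the window. In flatter spaces it is invisible below the scale $N^{s_*}$, and $s_*$ moves toward $1$ as the network is heated.

In summary, the evidence that a sparse network carries for its hidden geometry is, to leading order, a sum over its independent cycles. This gives a quantitative form to the cycle picture of~\cite{KSB}, and completes the phase diagram of~\cite{KPVB} with the entropy, order parameter, and resolution limit of the critical window. The description behind Eq.~(\ref{eq:up}) needs no model parameters, and is optimal at every temperature up to $O(N\ln\ln N)$. It may serve as a benchmark for compression schemes based on hyperbolic embeddings~\cite{CK}.

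Our results are asymptotic, and the error term is smaller than the main term only by a factor $\ln\ln N/\ln N$, so corrections can be large in real networks. Our lower bound on the fraction of located nodes depends on $\delta$, and we have not treated $s=s_*$. Both $J(G)$ and the optimal grouping are defined by maximizations that we do not solve efficiently. The main remaining question is whether a polynomial-time algorithm can reach the limit $s_*$.

\end{document}
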